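\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{sect}{}[section]
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}

\title{Knot Quandle Rings, Their Idempotents, and the Isomorphism Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The idempotents in the quandle ring of every knot are determined, with
coefficients in any integral domain. For a prime knot they are just the
elements of the quandle. The same holds for hyperbolic links with semi-latin
quandles. The proof compares volumes of Newton polytopes, using duality in
infinite cyclic coverings. As an application, every isomorphism between the
quandle rings of two knots restricts to an isomorphism of their quandles, so
that the ring determines the knot up to reversed mirror image.
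\end{abstract}

\section{Introduction}

In \cite{BPS1}, V.~Bardakov, I.~B.~S.~Passi and M.~Singh associated to a
quandle a non-associative ring, in analogy with the group ring. Elements of
the quandle are idempotents of this ring, and the search for other idempotents
was begun in \cite{BPS2}. M.~Elhamdadi, B.~Nunez, M.~Singh and D.~Swain
\cite{ENSS} conjectured that there are no others, over the integers, when the
quandle is semi-latin. They proved this for free quandles, and some finite
quandles are treated in \cite{KS,Zhang}. P.~Kapari, D.~Saraf and M.~Singh
\cite{KSS} proved it for the Dehn quandle of the torus, which is the quandle
of the trefoil \cite{NP}. They asked for the idempotents of the quandle ring
of an arbitrary link \cite[Problem 6.10]{KSS}. To our knowledge the answer was
known only for unlinks, the Hopf link and the trefoil.

Our first aim is to solve this problem for all knots, over any integral domain
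(Theorem~\ref{main}). The argument also proves the conjecture of \cite{ENSS}
for the quandles of hyperbolic links (Theorem~\ref{links}). It does not settle
the problem for the remaining links. Our second aim concerns the isomorphism
problem of \cite{BPS1}, which asks whether a quandle is determined by its
ring. This fails for finite quandles \cite{EFT}. We show that it holds among
knot quandles, and that their rings have no linear automorphisms besides those
of the quandle (Theorem~\ref{iso}).

An idempotent is a fixed vector of a linear combination of meridians. We turn
this into an equation $s\Delta=\Delta+\Delta'$ between convex polytopes, where
the linear map $s$ comes from conjugation by a meridian. Three-manifold
topology shows that $s$ preserves volume, and this leaves no room for the
summand $\Delta'$.

\section{Basic Notions}

Let $Q$ be a {\it quandle}: each map $x\mapsto x*y$ is an automorphism of
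$(Q,*)$ that fixes $y$. It is {\it semi-latin} if each map $y\mapsto x*y$ is
injective. Throughout, $k$ is an integral domain. The {\it quandle ring}
$k[Q]$ is the free $k$-module on $Q$, with $*$ extended bilinearly. The sum of
the coefficients is a ring homomorphism $\varepsilon:k[Q]\to k$. An
{\it idempotent} is a non-zero element $u$ with $u*u=u$. It is {\it trivial} if
it belongs to $Q$. Homology has real coefficients unless others are indicated.

\begin{sect}{\bf Link quandles.\ }{\rm
The quandle of the unknot is a point, and its ring is $k$. From now on $L$ is
an oriented non-split link in $S^3$ other than the unknot. Its exterior $X$ is
irreducible and aspherical with incompressible boundary, and $G=\pi_1(X)$ is
torsion free.

The quandle $Q=Q(L)$ of \cite{Joyce,Matveev} is the set of boundary planes of
the universal covering of $X$. The group $G$ acts on $Q$ from the right, with
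one orbit for each component of $L$. The stabilizer $P_x\cong\Z^2$ of $x\in Q$
is a peripheral subgroup. It contains a distinguished element $m_x$, the
positive {\it meridian}, and
$$m_{xg}=g^{-1}m_xg,\qquad x*y=xm_y .$$
Let $d:G\to\Z$ send every meridian to $1$, and put
$$N=\ker d,\qquad \Lambda_x=P_x\cap N\cong\Z .$$
For a knot, $N=[G,G]$ and $\Lambda_x$ is generated by the preferred longitude.

Thus $k[Q]$ is a right module over the group ring $kG$. If $\mu:k[Q]\to kG$ is
the linear extension of $x\mapsto m_x$, then
\begin{equation}\label{product}
u*v=u\,\mu(v).
\end{equation}
}\end{sect}

\begin{sect}{\bf Definition.\ }{\rm
A point $x\in Q$ is {\it regular} if every non-trivial element of $\Lambda_x$
has centralizer $P_x$ in $G$. This depends only on the orbit $xG$. A subset
$T\subset G$ is {\it separated on} $xG$ if $zg\ne zg'$ for all $z\in xG$ and
all distinct $g,g'\in T$. In that case so are the subsets of $T$, and so are
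the translates $aTb$ with $a,b\in G$.
}\end{sect}

\begin{sect}\label{facts}{\bf Results from $3$-manifold topology.\ }{\rm
We use the following.

(1) (Scott \cite{Scott}, McCullough \cite{McC}.) Let $Z$ be a connected
$3$-manifold with finitely generated fundamental group, and let
$F\subset\partial Z$ be a compact subsurface, possibly empty. There is a
compact connected submanifold $C$ with $C\cap\partial Z=F$ such that
$\pi_1(C)\to\pi_1(Z)$ is an isomorphism.

Suppose $Z$ is the covering of $X$ belonging to a non-trivial subgroup. Then
$Z$ is irreducible, and we fill in the spheres of $\partial C$ with balls. We
call the result a {\it core} of the subgroup. It is irreducible and
aspherical, and its boundary is non-empty and contains no spheres.

(2) If $W$ is an oriented $3$-manifold, then two classes in the kernel of
$H_1(\partial W)\to H_1(W)$ have intersection number zero. Hence, for compact
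$W$, the dimension of $H_1(W)$ is at least the total genus of $\partial W$.

(3) (Milnor \cite[\S4]{Milnor}.) Let $\tY$ be a connected infinite cyclic
covering of a compact orientable $3$-manifold, with $H_*(\tY)$ of finite
dimension. Then $H^2(\tY,\partial\tY)\cong\R$, and the cup product
$$H^1(\tY)\times H^1(\tY,\partial\tY)\to H^2(\tY,\partial\tY)$$
is a perfect pairing.

(4) (Jaco--Shalen \cite{JS}, Johannson \cite{Joh}; see
\cite[Theorem 1.1]{Friedl}.) In a closed orientable irreducible $3$-manifold
with positive first Betti number, a subgroup $\Z^2$ of the fundamental group
is conjugate into the group of an embedded incompressible torus, or into that
of a Seifert fibered piece of the JSJ decomposition.
}\end{sect}

\begin{sect}\label{twotori}{\bf Lemma.\ }
Let $Z$ be a connected orientable aspherical $3$-manifold with
$\pi_1(Z)\cong\Z^2$. If two components of $\partial Z$ are tori, then $Z$ is
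compact and has no other boundary component.
\end{sect}
{\it Proof.\/}
Since $H_2(Z)=\R$, a non-trivial combination of the two tori is the boundary
of a class in $H_3(Z,\partial Z)$. This group vanishes unless $Z$ is compact.
For compact $Z$ it is generated by the fundamental class, whose boundary
involves every component of $\partial Z$. $\Box$

\section{Meridians and Longitudes of Knots}

In this section $L$ is a non-trivial knot.

\begin{sect}\label{cent}{\bf Centralizers.\ }{\rm
The centralizer of a non-trivial element $p\in P_x$ is known \cite{Simon,JS};
see also \cite{Friedl}. It equals $P_x$, unless the JSJ piece containing
$\partial X$ is Seifert fibered and $p$ is a power of its regular fiber. In
that case it is the group of the piece. Such a piece occurs in two situations.
For a torus knot or a cable knot the fiber has a non-zero integral slope. For
a composite knot the piece is the product of a circle with a planar surface of
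negative Euler characteristic, and the fiber is the meridian. We need three
consequences.
\begin{itemize}
\item[(a)] Every point of $Q$ is regular.
\item[(b)] A meridian $m$ and its powers $m^r$, $r\ne0$, have the same
centralizer.
\item[(c)] The map $x\mapsto m_x$ is injective if the knot is prime, and has
infinite fibers if it is composite; cf.~\cite{Ryder}.
\end{itemize}
}\end{sect}

\begin{sect}\label{long}{\bf Lemma.\ }
If $x\ne y$, then $\Lambda_x\cap\Lambda_y=1$.
\end{sect}
{\it Proof.\/}
Otherwise $P_x=P_y$ by (a). The planes $x$ and $y$ then give two boundary tori
in the covering of $X$ with group $P_x$. By Lemma~\ref{twotori}, $P_x$ has
finite index in $G$. But $G$ contains the fundamental group of a Seifert
surface of minimal genus, which is free and non-abelian. $\Box$

\begin{sect}\label{sep}{\bf Proposition.\ }
The set of all meridians of a knot is separated on $Q$.
\end{sect}
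{\it Proof.\/}
Let $xm=xm'$, where $m$ and $m'=g^{-1}mg$ are meridians. Then
$$mg^{-1}m^{-1}g=\lambda^j$$
for a generator $\lambda$ of $\Lambda_x$. Suppose that $j\ne0$.

Let $X_0$ be the result of $0$-surgery on the knot. The map $d$ identifies
$H_1(X_0;\Z)$ with $\Z$. By Gabai's theorem \cite{Gabai}, $X_0$ is
irreducible, and hence aspherical. The relation above gives a map of a
punctured torus to $X$ whose boundary runs $j$ times along the longitude. Cap
it off in the surgery solid torus. The resulting singular torus
$f:T^2\to X_0$ has intersection number $\pm j$ with the central circle of that
solid torus. Hence
\begin{equation}\label{inter}
f_*[T^2]\cdot\gamma=\pm j\,d(\gamma)
\end{equation}
for every loop $\gamma$. In particular $f_*[T^2]\ne0$, so the image $A$ of
$\pi_1(T^2)$ is not cyclic. Thus $A\cong\Z^2$, and $A$ contains $m$, with
$d(m)=1$. We apply \ref{facts}(4).

If $f$ is homotopic into an embedded torus, then $m$ can be pushed off that
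torus, contrary to (\ref{inter}). So we may suppose that $A\subset\pi_1(S)$
for a Seifert piece $S$. Let $h$ be the regular fiber, and let $F$ be the
surface underlying the base orbifold.

Suppose $A\cap\langle h\rangle=1$. Then the orbifold group contains $\Z^2$, so
the base is closed and Euclidean. Hence $S=X_0$, and its group is virtually
polycyclic. The kernel of $d$ on this group is finitely generated, so by
\cite{Stallings} it is the group of the fiber in a fibration of $X_0$ by tori.
The monodromy is conjugation by $m$, and it fixes the non-trivial subgroup
$A\cap\ker d$. This gives $\dim H_1(X_0)\ge2$, a contradiction.

Therefore $A$ contains some $h^n$ with $n\ne0$. Conjugation in $\pi_1(S)$
sends $h$ to $h^{\pm1}$, so $A$ centralizes $h$.

Suppose $F$ is orientable. Choose $c\in A$ such that $\langle h^n,c\rangle$
has finite index in $A$, and represent $c$ by a loop that misses the singular
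fibers. The fibers through this loop sweep out a singular torus $R$, whose
homology class is a non-zero rational multiple of $f_*[T^2]$. A general fiber
misses $R$, so $R\cdot h=0$. Up to sign, $R\cdot c$ is the homological
self-intersection of the projection of $c$ to $F$, which is also zero. By
(\ref{inter}), $d(h)=d(c)=0$. So $d$ vanishes on $A$, a contradiction.

Suppose $F$ is non-orientable, with $q\ge1$ crosscaps. Their central curves
can be taken disjoint from each other and from the cone points. The preimages
of these curves are disjoint closed one-sided surfaces in $X_0$. For each of
them there is a loop that crosses it once and misses the others. Their dual
classes are therefore independent in $H^1(X_0;\Z_2)=\Z_2$. It follows that
$q=1$, and that the dual class is $d$ mod $2$. So a loop in $S$ on which $d$
is odd projects to an orientation-reversing loop in $F$. As $S$ is orientable,
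such a loop conjugates $h$ to $h^{-1}$. But $m$ centralizes $h$, and this is
the final contradiction. $\Box$

\begin{sect}\label{fix}{\bf Corollary.\ }
If a non-zero power of a meridian $t$ fixes $x\in Q$, then $t=m_x$. The
quandle $Q$ is semi-latin if and only if the knot is prime.
\end{sect}
{\it Proof.\/}
If $t^r\in P_x$, then $t$ centralizes $P_x$ by (b), so $t\in P_x$ by (a). Thus
$xt=x=xm_x$, and $t=m_x$ by Proposition~\ref{sep}. The second statement
follows from that proposition and (c). $\Box$

\section{Newton Polytopes}

We return to a general $L$. For a subgroup $H\subset N$ and a point $x\in Q$,
let
$$V(H,x)={\rm Coker}[\,H_1(H\cap\Lambda_x)\to H_1(H)\,].$$
Write $[h]$ for the class of $h\in H$ in this real vector space. The
stabilizer of $x$ in $H$ is $H\cap\Lambda_x$, so the rule $[xh]=[h]$ defines a
map from the orbit $xH$ to $V(H,x)$. For non-zero $v\in k[xH]$ and $B\in kH$,
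the {\it Newton polytopes} $\Delta(v)$ and $\Delta(B)$ are the convex hulls of
the images of $\supp v$ and $\supp B$.

Given a linear functional $\chi$ on $V(H,x)$, let $v_\chi$ and $B_\chi$ be the
sums of the terms of $v$ and $B$ on which $\chi$ is largest. Then
$v_\chi B_\chi$ is the part of $vB$ on which $\chi$ takes the value
\begin{equation}\label{top}
\max_{\Delta(v)}\chi+\max_{\Delta(B)}\chi,
\end{equation}
and $\chi$ is smaller on the other terms of $vB$.

The next two lemmas are versions, relative to $\Lambda_x$, of the proof that
link groups are locally indicable (see \cite{BRW}) and of Higman's argument
for group rings \cite{Higman}.

\begin{sect}\label{indic}{\bf Lemma.\ }
Let $x$ be regular, and let $H\subset N$ be a finitely generated subgroup not
contained in $\Lambda_x$. Then $V(H,x)\ne0$.
\end{sect}
{\it Proof.\/}
If $H\cap\Lambda_x\ne1$, the plane $x$ gives a boundary cylinder in the
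covering of $X$ with group $H$. Choose a core $Y$ of $H$, whose boundary in
this case contains an essential compact annulus of that cylinder. By
\ref{facts}(2), $V(H,x)\ne0$ unless $H\cap\Lambda_x\ne1$ and $\partial Y$ is a
single torus.

In the remaining case the image of $\pi_1(\partial Y)$ is abelian and contains
$H\cap\Lambda_x$. By regularity it lies in $P_x\cap N=\Lambda_x$, which is
cyclic. So $\partial Y$ is compressible, $Y$ is a solid torus, and $H$ is
cyclic. Regularity now gives $H\subset\Lambda_x$, which was excluded. $\Box$

\begin{sect}\label{nonzero}{\bf Lemma.\ }
Let $x$ be regular. Let $v\in k[xG]$ and $B\in kN$ be non-zero, with $\supp B$
separated on $xG$. Then $vB\ne0$.
\end{sect}
{\it Proof.\/}
We use induction on the number of terms of $B$. The case of one term is clear.
Otherwise multiply $B$ on the right by an element of $N$ so that
$1\in\supp B$, and let $H$ be generated by $\supp B$. Multiplication by $B$
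respects the decomposition of $Q$ into $H$-orbits, so we may suppose that $v$
is supported in one orbit $zH$.

Since $\supp B$ is separated, $H$ does not fix $z$. By Lemma~\ref{indic} there
is a non-zero functional $\chi$ on $V(H,z)$. It is not constant on $\supp B$,
because this set contains $1$ and generates $H$. So $B_\chi$ has fewer terms
than $B$, and $v_\chi B_\chi\ne0$ by induction. Hence $vB\ne0$. $\Box$

\begin{sect}\label{add}{\bf Corollary.\ }
If moreover $v\in k[xH]$ and $B\in kH$ for a subgroup $H\subset N$, then
$$\Delta(vB)=\Delta(v)+\Delta(B)\quad\mbox{in } V(H,x).$$
\end{sect}
{\it Proof.\/}
For every $\chi$ we have $v_\chi B_\chi\ne0$ by Lemma~\ref{nonzero}. So the
maximum of $\chi$ on either side is (\ref{top}). $\Box$

\section{Halves of Infinite Cyclic Coverings}

Fix a regular point $y$, and put $t=m_y$ and $\Lambda=\Lambda_y$. For a
finitely generated subgroup $D\subset N$, define
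\begin{equation}\label{defH}
H=\langle\, t^jDt^{-j} : j\ge0\,\rangle,\qquad V=V(H,y).
\end{equation}
The map $h\mapsto tht^{-1}$ sends $H$ into itself and fixes $H\cap\Lambda$
pointwise. It induces a linear map $s:V\to V$. We take only $j\ge0$ in
(\ref{defH}) because the space obtained from all $j\in\Z$ can vanish, for
instance when the Alexander polynomial of a knot is $1$.

\begin{sect}\label{half}{\bf Proposition.\ }
Suppose that $H\not\subset\Lambda$, that $V$ has finite dimension, and that
$s$ is invertible. Then $|\det s|=1$ and $V\ne0$.
\end{sect}
{\it Proof.\/}
Let $\Gamma=\langle t,D\rangle$ and $\Gamma'=\Gamma\cap N$. Then $\Gamma'$ is
the increasing union of the groups $t^{-j}Ht^j$, and
$\Gamma\cap\Lambda=H\cap\Lambda$. By hypothesis $H_1(H)$ has finite dimension,
and conjugation by $t$ acts on it invertibly, with determinant $\det s$.
Passing to the direct limit, we see that $H_1(H)\to H_1(\Gamma')$ is an
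isomorphism.

If $\Gamma\cap\Lambda\ne1$, then $\Gamma\cap P_y\cong\Z^2$ is the group of a
boundary torus $T_y$ of the covering of $X$ with group $\Gamma$. Let $Y$ be a
core of $\Gamma$, chosen in this case to contain $T_y$. Let $\tY$ be its
infinite cyclic covering with group $\Gamma'$.

\smallskip
{\it Step 1. The determinant.\/}
The manifold $Y$ has the homotopy type of a finite $2$-complex. As modules
over $\R[t,t^{-1}]$, both $H_0(\tY)$ and $H_1(\tY)$ are torsion. So $H_2(\tY)$
is free of rank equal to the Euler characteristic of $Y$. That number is half
the Euler characteristic of $\partial Y$, so it is not positive. Hence
$H_2(\tY)=0$, and $\partial Y$ consists of tori. They are incompressible,
since $\Gamma$ is not cyclic.

Now \ref{facts}(3) applies. Consider the exact sequence
$$H^0(\partial\tY)\to H^1(\tY,\partial\tY)\to H^1(\tY)\to H^1(\partial\tY)
\to H^2(\tY,\partial\tY)\to0 .$$
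The first map has a one-dimensional kernel, so $\partial\tY$ has finitely many
components. They must be cylinders; let $b\ge1$ be their number. The covering
translation acts with finite order on $H^*(\partial\tY)$. Its determinants on
$H^1(\tY)$ and $H^1(\tY,\partial\tY)$ therefore have the same absolute value,
and it acts by $\pm1$ on $H^2(\tY,\partial\tY)$. By duality the product of the
two determinants is $\pm1$. Thus $|\det s|=1$. The sequence also shows that
\begin{equation}\label{bound}
\dim H_1(\tY)\ge b-1 .
\end{equation}

\smallskip
{\it Step 2. A half of $\tY$ whose group lies in $H$.\/}
Take a two-sided incompressible surface in $Y$ dual to $d|_\Gamma$. As in
\cite{McM}, it can be replaced by one of its components. Indeed $\Gamma$ maps
onto the fundamental group of the dual graph, and $d$ factors through this
map. If that free group had rank at least two, then $\Gamma'$ would map onto a
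free group of infinite rank. So the graph has exactly one circuit, and a
component $\Sigma$ belonging to an edge of the circuit is dual to $\pm d$.

Cutting along $\Sigma$ expresses $\Gamma$ as an HNN extension with a finitely
generated base group $A\subset\Gamma'$ and a stable letter $\tau$, where
$d(\tau)=1$. A lift of $\Sigma$ divides $\tY$ into two halves. One of them,
$\tY^+$, has fundamental group
$$E=\langle\,\tau^jA\tau^{-j}:j\ge0\,\rangle .$$
After conjugating $A$ and $\tau$ by a high power of $t$, we may suppose that
$A\subset H$ and that $t=h\tau$ with $h\in H$. Then
$\tau H\tau^{-1}\subset H$, and so $E\subset H$.

The groups $\tau^j\langle D,h\rangle\tau^{-j}$, $j\ge0$, generate a subgroup
of $H$. This subgroup contains $D$ and is sent into itself by conjugation by
$t=h\tau$, so it is all of $H$. Since $\Gamma'$ is the increasing union of the
groups $\tau^{-j}E\tau^j$, we have
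$\tau^j\langle D,h\rangle\tau^{-j}\subset E$ for large $j$. Therefore $H$ is
generated by $E$ and finitely many other elements.

\smallskip
{\it Step 3. A manifold with group $H$.\/}
As $E\subset H\subset\Gamma'$, the inclusion of $\tY^+$ in $\tY$ lifts to a
closed embedding in the covering of $Y$ with group $H$. The frontier of the
image is a copy of $\Sigma$. Let $Z$ be the closure of its complement. Then
$$H=\pi_1(Z)*_{\pi_1(\Sigma)}E .$$
By Step 2, $H$ is generated by $E$ and a finitely generated subgroup of
$\pi_1(Z)$ that contains $\pi_1(\Sigma)$. By the normal form theorem for
amalgams, this subgroup is all of $\pi_1(Z)$. So \ref{facts}(1) gives a
compact $C\subset Z$ with $C\cap\partial Z=\Sigma$ and $\pi_1(C)=\pi_1(Z)$.
Put
$$W=C\cup_\Sigma\tY^+ .$$
Then $\pi_1(W)=H$, and the projection induces $H_1(W)\cong H_1(\tY)$. The
surface $\partial W$ is the union of a compact surface and $b$ half-infinite
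cylinders, one from each component of $\partial\tY$.

\smallskip
{\it Step 4. The space $V$ is non-zero.\/}
Suppose that $V=0$. Then $H_1(W)$ is either zero or spanned by a generator of
$\Gamma\cap\Lambda$. In particular $b\le2$ by (\ref{bound}). Such a generator
is represented by a circle around the half-infinite cylinder over $T_y$. This
circle can be pushed to infinity, so its intersection number with every cycle
in $\partial W$ is zero. After subtracting a multiple of it if necessary, any
class of $H_1(\partial W)$ dies in $W$. By \ref{facts}(2) the intersection
form of $\partial W$ vanishes, and so $\partial W$ is planar.

A non-compact component of $\partial W$ has at most two ends, so it is a plane
or an open annulus. It is not a plane, because $\partial Y$ is incompressible.
Hence $b=2$, and the component is an annulus joining the two cylinders. By
(\ref{bound}), $H_1(W)\ne0$. So $\Gamma\cap\Lambda\ne1$, and the torus $T_y$
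is present. Only one cylinder lies over $T_y$, since $t\in\pi_1(T_y)$ and
$d(t)=1$. The other lies over a different torus $T'\subset\partial Y$.

The annulus shows that a conjugate of $\pi_1(T')$ in $\Gamma$ contains a
non-trivial element of $\Lambda$. As $y$ is regular, this conjugate lies in
$\Gamma\cap P_y=\pi_1(T_y)$. So both $T_y$ and $T'$ lift homeomorphically to
the covering of $Y$ with group $\pi_1(T_y)$. By Lemma~\ref{twotori} the two
lifts make up its whole boundary, and the covering has degree one. Thus
$\Gamma\subset P_y$ and $H\subset\Lambda$, contrary to hypothesis. $\Box$

\section{The Idempotents}

\begin{sect}\label{main}{\bf Theorem.\ }
Let $K$ be an oriented knot in $S^3$, and let $k$ be an integral domain. The
idempotents of $k[Q(K)]$ are exactly the elements
\begin{equation}\label{list}
\sum_{i=1}^n\alpha_ix_i\qquad\mbox{with}\qquad
\sum_{i=1}^n\alpha_i=1,\quad m_{x_1}=\cdots=m_{x_n}.
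\end{equation}
In particular, all idempotents are trivial if $K$ is prime or unknotted, and
there are infinitely many non-trivial ones if $K$ is composite.
\end{sect}

We make two comments ahead of the proof.

(1) The points $x_i$ in (\ref{list}) satisfy $x_i*x_j=x_i$. That such
combinations are idempotent was observed in \cite[Proposition 3.3]{ENSS}. What
has to be shown is that there are no others.

(2) The equation between polytopes that appears below does have solutions in
other groups. For instance, $(1-z)(1+z)=1-z^2$ gives $[0,1]+[0,1]=s[0,1]$,
where $s$ is induced by $z\mapsto z^2$. Proposition~\ref{half} is what excludes
this behavior in a link group.

\begin{sect}\label{key}{\bf Lemma.\ }
Let $u\in k[Q(L)]$ be an idempotent, and put $M=\mu(u)$. Suppose that
$y\in\supp u$ is regular, that $t=m_y$ belongs to $\supp M$, and that
$\supp M$ is separated on $yG$. Then $M=t$, and a positive power of $t$ fixes
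every point of $\supp u$.
\end{sect}
{\it Proof.\/}
Put $B=Mt^{-1}\in kN$, so that $1\in\supp B$. Let $D$ be generated by
$\supp B$, and define $H$, $V$, $s$, $\Gamma$ and $\Gamma'$ as in Section~5.
Let $v\ne0$ be the part of $u$ supported in the orbit $y\Gamma$. By
(\ref{product}) we have $uM=u$, and $M\in k\Gamma$. Hence $vM=v$, that is,
\begin{equation}\label{refine}
vB=vt^{-1}.
\end{equation}

We first show that $v$ is supported in $yH$. Since $t$ fixes $y$, we have
$y\Gamma=y\Gamma'$ and
\begin{equation}\label{shift}
(yg)t^{-1}=y(tgt^{-1}).
\end{equation}
So $vt^{-n}$ is supported in $yH$ for large $n$. Put $B_j=t^jBt^{-j}\in kH$.
Iterating (\ref{refine}) gives
$$vB_0B_1\cdots B_{n-1}=vt^{-n}.$$
If $w$ is the part of $v$ outside $yH$, it follows that
$wB_0B_1\cdots B_{n-1}=0$. Each $\supp B_j$ is separated on $yG$, so $w=0$ by
Lemma~\ref{nonzero}.

The polytope $\Delta(v)\subset V$ is therefore defined. By (\ref{refine}),
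(\ref{shift}) and Corollary~\ref{add},
\begin{equation}\label{poly}
s\Delta(v)=\Delta(v)+\Delta(B).
\end{equation}
Let $U$ be the linear span of $\Delta(v)-\Delta(v)$, which has finite
dimension. Since $0\in\Delta(B)$, equation (\ref{poly}) gives
$sU=U+{\rm span}\,\Delta(B)$. Comparing dimensions, we get $sU=U$ and
$\Delta(B)\subset U$. By the definition of $H$, the sets $s^j\Delta(B)$ with
$j\ge0$ span $V$. Hence $V=U$. Thus $V$ has finite dimension, $s$ is
invertible, and $\Delta(v)$ has non-empty interior in $V$.

Suppose that $B$ has more than one term. Then $H$ does not fix $y$, because
$\supp B$ is separated. By Proposition~\ref{half}, $V\ne0$ and $|\det s|=1$.
Since $V\ne0$, we have $\Delta(B)\ne\{0\}$. So the right side of (\ref{poly})
is a convex body that properly contains $\Delta(v)$, and its volume is larger
than that of $\Delta(v)$. The left side has the same volume as $\Delta(v)$.
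This is a contradiction.

Therefore $M=\beta t$, where $\beta=\varepsilon(u)$ is non-zero. As
$\beta^2=\beta$, we have $\beta=1$. Finally $ut=u$, so $t$ permutes the finite
set $\supp u$. $\Box$

\begin{sect}{\bf Proof of Theorem \ref{main}.\ }{\rm
The case of the unknot is clear, so let $K$ be non-trivial. Let $u$ be an
idempotent. Then $\mu(u)\ne0$ by (\ref{product}). Choose $t\in\supp\mu(u)$,
and then $y\in\supp u$ with $m_y=t$. The hypotheses of Lemma~\ref{key} hold by
\ref{cent}(a) and Proposition~\ref{sep}. So $\mu(u)=t$, whence
$\varepsilon(u)=1$, and a positive power of $t$ fixes each $x\in\supp u$. By
Corollary~\ref{fix}, $m_x=t$ for all these $x$. Thus $u$ has the form
(\ref{list}).

Conversely, if $u$ has this form, then $u*u=um_{x_1}=u$. The last sentence of
the theorem follows from \ref{cent}(c). $\Box$
}\end{sect}

\begin{sect}\label{links}{\bf Theorem.\ }
Let $L$ be an oriented hyperbolic link whose quandle is semi-latin, and let
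$k$ be an integral domain. Then every idempotent of $k[Q(L)]$ is trivial.
\end{sect}
{\it Proof.\/}
Here $Q$ is the set of parabolic fixed points of $G$ on the sphere at
infinity. The stabilizers consist of parabolic elements, so a non-trivial
element of $G$ fixes at most one point of $Q$. An element that commutes with a
non-trivial element of $P_x$ must therefore fix $x$, and all points are
regular. The meridians are separated on every orbit because $Q$ is semi-latin.
Given an idempotent $u$, choose $t$ and $y$ as in the preceding proof. By
Lemma~\ref{key}, $\varepsilon(u)=1$ and a positive power of $t$ fixes
$\supp u$ pointwise. Hence $u=y$. $\Box$

\begin{sect}{\bf Example.\ }{\rm
Theorem~\ref{links} applies to any hyperbolic link in which each component has
linking number at least $2$ in absolute value with some other component. To
see this, let $e_i\in H_1(X;\Z)$ be the meridian classes and $\ell_{ij}$ the
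linking numbers. If $x$ belongs to the $i$th component, a generator of
$\Lambda_x$ has class $\pm\sum_{j\ne i}\ell_{ij}(e_j-e_i)$. No non-zero
multiple of this class has the form $e_p-e_q$. So $x*y=x*z$ forces
$m_ym_z^{-1}=1$, and then $y=z$.
}\end{sect}

\begin{sect}{\bf Remark.\ }{\rm
The quandles of the Whitehead link and the Borromean rings are not semi-latin.
Each component bounds a disk which the rest of the link crosses twice in
opposite directions, so its longitude has the form $m_ym_z^{-1}$. Leading terms
can then cancel, and our argument does not apply. We leave these links, and
non-hyperbolic links with more than one component, undecided.
}\end{sect}

\section{Applications to the Isomorphism Problem}

For a prime knot, Theorem~\ref{main} recovers the quandle from its ring at
once. For a composite knot the quandle can still be recognized among the
idempotents, by means of the longitude.

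\begin{sect}\label{iso}{\bf Theorem.\ }
Let $K$ and $K'$ be oriented knots, and let $k$ be an integral domain. Every
ring isomorphism $k[Q(K)]\to k[Q(K')]$ restricts to a quandle isomorphism
$Q(K)\to Q(K')$. In particular, the group of $k$-algebra automorphisms of
$k[Q(K)]$ is ${\rm Aut}\,Q(K)$.
\end{sect}
{\it Proof.\/}
The unknot is the only knot whose ring has just one idempotent, and for it the
statement is clear. For a non-trivial knot it suffices to describe the subset
$Q\subset k[Q]$ in terms of the ring structure alone.

By Theorem~\ref{main} and (\ref{product}), the right multiplications by
idempotents are exactly the actions of the meridians. Let ${\cal R}$ be the
group of additive automorphisms of $k[Q]$ that they generate. Then ${\cal R}$
is the image of $G$, and $[{\cal R},{\cal R}]$ is the image of $N$. By
Lemma~\ref{long}, $N$ acts faithfully.

We claim that $Q$ is the set of idempotents that are fixed by a non-trivial
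element of $[{\cal R},{\cal R}]$. A point $x\in Q$ is fixed by $\Lambda_x$.
Conversely, let an idempotent $u$ be fixed by $g\in N$, $g\ne1$. Then $g$
permutes $\supp u$, so some power $g^r\ne1$ lies in $\Lambda_x$ for every
$x\in\supp u$. By Lemma~\ref{long} the support is a single point. Since
$\varepsilon(u)=1$, we have $u\in Q$. $\Box$

\begin{sect}{\bf Corollary.\ }
The rings $k[Q(K)]$ and $k[Q(K')]$ are isomorphic if and only if $K'$ is
isotopic to $K$ or to the mirror image of $K$ with its orientation reversed.
\end{sect}
{\it Proof.\/}
By the theorem of Joyce and Matveev \cite{Joyce,Matveev}, this is the
condition for $Q(K)$ and $Q(K')$ to be isomorphic. $\Box$

\begin{thebibliography}{99}

\bibitem{BPS1} V. G. Bardakov, I. B. S. Passi and M. Singh,
{\it Quandle rings}, J. Algebra Appl. 18 (2019), 1950157.

\bibitem{BPS2} V. G. Bardakov, I. B. S. Passi and M. Singh,
{\it Zero-divisors and idempotents in quandle rings}, arXiv:2001.06843.

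\bibitem{BRW} S. Boyer, D. Rolfsen and B. Wiest,
{\it Orderable $3$-manifold groups}, Ann. Inst. Fourier 55 (2005), 243--288.

\bibitem{EFT} M. Elhamdadi, N. Fernando and B. Tsvelikhovskiy,
{\it Ring theoretic aspects of quandles}, J. Algebra 526 (2019), 166--187.

\bibitem{ENSS} M. Elhamdadi, B. Nunez, M. Singh and D. Swain,
{\it Idempotents, free products and quandle coverings}, arXiv:2204.11288.

\bibitem{Friedl} S. Friedl, {\it Centralizers in $3$-manifold groups},
RIMS K\^oky\^uroku 1747 (2011).

\bibitem{Gabai} D. Gabai,
{\it Foliations and the topology of $3$-manifolds III},
J. Differential Geom. 26 (1987), 479--536.

\bibitem{Higman} G. Higman, {\it The units of group-rings},
Proc. London Math. Soc. 46 (1940), 231--248.

\bibitem{JS} W. Jaco and P. Shalen,
{\it Seifert fibered spaces in $3$-manifolds},
Mem. Amer. Math. Soc. 21 (1979), no. 220.

\bibitem{Joh} K. Johannson,
{\it Homotopy equivalences of $3$-manifolds with boundaries},
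Lecture Notes in Math. 761, Springer, 1979.

\bibitem{Joyce} D. Joyce,
{\it A classifying invariant of knots, the knot quandle},
J. Pure Appl. Algebra 23 (1982), 37--65.

\bibitem{KSS} P. Kapari, D. Saraf and M. Singh,
{\it Dehn quandles of surfaces and their bounded cohomology}, arXiv:2602.17661.

\bibitem{KS} D. Kaur and P. Singh,
{\it A note on idempotents in quandle rings}, arXiv:2609.09183.

\bibitem{Matveev} S. Matveev, {\it Distributive groupoids in knot theory},
Mat. Sb. 119 (1982), 78--88.

\bibitem{McC} D. McCullough,
{\it Compact submanifolds of $3$-manifolds with boundary},
Quart. J. Math. Oxford 37 (1986), 299--307.

\bibitem{McM} C. McMullen,
{\it The Alexander polynomial of a $3$-manifold and the Thurston norm on
cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 153--171.

\bibitem{Milnor} J. Milnor, {\it Infinite cyclic coverings}, in: Conference on
the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

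\bibitem{NP} M. Niebrzydowski and J. H. Przytycki,
{\it The quandle of the trefoil knot as the Dehn quandle of the torus},
Osaka J. Math. 46 (2009), 645--659.

\bibitem{Ryder} H. Ryder,
{\it An algebraic condition to determine whether a knot is prime},
Math. Proc. Cambridge Philos. Soc. 120 (1996), 385--389.

\bibitem{Scott} G. P. Scott, {\it Compact submanifolds of $3$-manifolds},
J. London Math. Soc. 7 (1973), 246--250.

\bibitem{Simon} J. Simon,
{\it Roots and centralizers of peripheral elements in knot groups},
Math. Ann. 222 (1976), 205--209.

\bibitem{Stallings} J. Stallings, {\it On fibering certain $3$-manifolds}, in:
Topology of $3$-manifolds and Related Topics, Prentice-Hall, 1962, 95--100.

\bibitem{Zhang} Z.-L. Zhang,
{\it Group-ring methods for Alexander quandle rings}, arXiv:2610.08204.

\end{thebibliography}

\end{document}
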